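\documentclass[10pt]{amsart}

\usepackage[left=2.8cm, right=2.8cm, top=2.2cm, bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title[A Riemann Relation and the Hodge-Tate Filtration]{A Riemann Relation in the Faltings Extension and the Hodge-Tate Filtration for Abelian Varieties}
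\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tongmu He's theorem on the Hodge-Tate filtration of an abelian variety over a $p$-adic field with arbitrary residue field. The exact sequence, its sections and its extension class are all read off from one formula for the logarithmic differential of the Weil pairing. The formula is obtained by multiplying a point of the Poincar\'e biextension by $p^n$ in two ways. Its proof needs no Galois cohomology and no integral model.

\noindent
\emph{2020 Mathematics Subject Classification.} Primary 14F30; Secondary 14G20, 14K15.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Consider an abelian variety $X$ over a field $K$ of characteristic $0$ which is complete for a discrete valuation of residue characteristic $p>0$. Write $G$ for the Galois group of an algebraic closure $\Kb$, and $C$ for the completion of $\Kb$. If the residue field is perfect, then $\Hom_{\Z_p}(T_p(X),C(1))$ is the direct sum of $H^1(X,\cO_X)\otimes_KC(1)$ and $H^0(X,\Omega^1_{X/K})\otimes_KC$. This is due to Tate \cite{Tat67} for good reduction and to Raynaud \cite[IX]{SGA7} in general. Fontaine \cite{Fon82} and Coleman \cite{Cole84} found other approaches. For an imperfect residue field one gets only an extension, which need not split. Hyodo \cite{Hyo86} constructed it for good reduction. He \cite{He21} constructed it for every $X$ and computed its class. The purpose of this note is to give a simpler proof of that last result.

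\subsection{}
Put $\Omega=\Omega^1_{\cO_{\Kb}/\cO_K}$. Two objects enter the statement. The first is the \emph{Faltings extension} (cf. \ref{prop:faltings})
\begin{equation}\label{eq:faltings}
0\longrightarrow C(1)\stackrel{\iota}{\longrightarrow}V\stackrel{\nu}{\longrightarrow}U\longrightarrow0,\qquad
V=V_p(\Omega),\quad U=C\otimes_{\cO_C}(\cO_{\Kb}\otimes_{\cO_K}\Omega^1_{\cO_K/\Z_p})^\wedge .
\end{equation}
Its connecting map $\delta:U^G\to H^1(G,C(1))$ is bijective by a theorem of Hyodo (cf. \ref{ssec:hyodo}). The second is \emph{Fontaine's map}, which pulls a form back along torsion points (cf. \ref{ssec:fontaine}):
\begin{equation}\label{eq:rho}
\rho:H^0(X,\Omega^1_{X/K})\longrightarrow\Hom_{\Z_p[G]}(T_p(X),V),\qquad\rho(\omega)(x)=\int_x\omega .
\end{equation}
We use the same symbols for its $C$-linear extension $H^0(X,\Omega^1_{X/K})\otimes_KC\to\Hom_{\Z_p}(T_p(X),V)$.

\begin{thm}[{\cite[1.3]{He21}}]\label{thm:main}
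Every abelian variety $X$ over $K$ has a canonical $C$-linear and $G$-equivariant exact sequence
\begin{equation}\label{eq:HT}
0\longrightarrow H^1(X,\cO_X)\otimes_KC(1)\stackrel{\psi}{\longrightarrow}\Hom_{\Z_p}(T_p(X),C(1))\stackrel{\phi}{\longrightarrow}H^0(X,\Omega^1_{X/K})\otimes_KC\longrightarrow0,
\end{equation}
related to \eqref{eq:faltings} and \eqref{eq:rho} as follows.
\begin{enumerate}[\rm (i)]
\item Let $\pi:\Hom_{\Z_p}(T_p(X),V)\to\Hom_{\Z_p}(T_p(X),C(1))$ be composition with any $C$-linear retraction of $\iota$. Then $\phi\circ\pi\circ\rho$ is the identity of $H^0(X,\Omega^1_{X/K})\otimes_KC$.
\item If $\delta'$ denotes the connecting map of \eqref{eq:HT}, then the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
H^0(X,\Omega^1_{X/K})\ar[r]^-{\delta'}\ar[d]_-{\rho}&H^1(G,H^1(X,\cO_X)\otimes_KC(1))\ar[d]\\
\Hom_{\Z_p}(T_p(X),V)\ar[r]^-{-\nu}&\Hom_{\Z_p}(T_p(X),U)
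}}
\end{equation}
commutes, the right-hand arrow being deduced from $\delta^{-1}$ and $\psi$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[1.4]{He21}}]\label{cor:main}
The sequence \eqref{eq:HT} has at most one equivariant splitting, and it has one exactly when $\int_x\omega\in\iota(C(1))$ for all $x\in T_p(X)$ and $\omega\in H^0(X,\Omega^1_{X/K})$.
\end{cor}

\subsection{}
The proof in \cite{He21} follows Fontaine. It first shows that $\rho$ is injective, by means of a specially chosen projective model, an estimate on power series, and the vanishing of the invariants of $V$ over all finite extensions of $K$. It then obtains \eqref{eq:HT} from a study of composition series of $C$-representations, which rests on the Galois cohomology of the $C(r)$.

We replace both steps by a single identity. Let $X'$ be the dual abelian variety and $e$ the Weil pairing. The universal vector extensions of $X$ and $X'$ give maps $\alpha:T_p(X)\to H^0(X',\Omega^1_{X'/K})\otimes_KC$ and $\alpha':T_p(X')\to H^0(X,\Omega^1_{X/K})\otimes_KC$, and we show (cf. \ref{thm:riemann}) that
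\begin{equation}\label{eq:riemann}
\iota(e(x,y))=\int_x\alpha'(y)-\int_y\alpha(x)\qquad\text{in }V,\quad\text{for all }x\in T_p(X),\ y\in T_p(X').
\end{equation}
Applying a retraction of $\iota$ to this identity gives the exactness of \eqref{eq:HT} and (i). Applying $\nu$ and $\sigma-1$, for $\sigma\in G$, gives (ii). The injectivity of $\rho$ is a consequence of (i). Hyodo's theorem enters \ref{thm:main} only to give a meaning to the symbol $\delta^{-1}$ in its statement: the formula \eqref{eq:class} that we prove does not involve $\delta^{-1}$.

No result of \cite{He21} is used. Apart from commutative algebra and the duality theory of abelian varieties, the input is Fontaine's computation of $\Omega$ for a perfect residue field, which serves only to construct \eqref{eq:faltings}.

\begin{rem}
The idea of deducing a comparison isomorphism from a bilinear relation is not new. For a finite flat group scheme, an identity of the shape \eqref{eq:riemann} is the Leibniz rule for the Cartier pairing, and it goes back to Fontaine's treatment of finite and $p$-divisible groups in \cite{Fon82}. For abelian varieties, the closest result is Colmez's $p$-adic Riemann relations for $B_{\mathrm{dR}}^+$-valued periods, obtained in the classical setting through his theory of $p$-adic integration (\cite{Colm98}, see also \cite[2.1.3]{Bre00}). The map $\alpha$ is Coleman's \cite{Cole84}. Bounded lifts are used to handle bad reduction by Colmez \cite{Colm92,Colm98} and Wintenberger \cite{Win94}; see also \cite{Sef25}. The form $\theta$ of Section \ref{sec:poincare} is Deligne's canonical connection (\cite[10.2.7.4]{Del74}, \cite[3.9]{Ber09}), whose construction we include. What we add is a direct proof of \eqref{eq:riemann} with K\"ahler differentials, valid for any reduction and any residue field, and the observation that it contains all of \ref{thm:main}. Far more general Hodge-Tate filtrations are available from almost purity and perfectoid methods \cite{Sch13,AG20}; we make no use of them.
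\end{rem}

\section{Notation}

\subsection{}
We write $\cO=\cO_{\Kb}$, and $v_p$ and $|\ |$ for the valuation and the absolute value of $C$. Galois cohomology is continuous cohomology, and $(-)^\wedge$ is $p$-adic completion. For an abelian group $M$, let $V_p(M)$ be the group of sequences $(m_n)_{n\geq0}$ in $M$ with $pm_{n+1}=m_n$, and $T_p(M)$ the subgroup where $m_0=0$. If $M$ is an $\cO$-module, then $\cO_C$ acts on $T_p(M)$, through $\cO/p^n\cO$ on the $n$-th term. As $\Omega$ is $p$-primary torsion, $V=T_p(\Omega)[1/p]$ is a $C$-vector space. The map $\iota:C(1)\to V$ is the $C$-linear map sending $(\zeta_n)_n\in\Z_p(1)$ to $(\dlog\zeta_n)_n$.

\subsection{}
Let $d=\dim X$. We set
\[
T=T_p(X(\Kb)),\quad T'=T_p(X'(\Kb)),\quad H=H^0(X,\Omega^1_{X/K}),\quad H'=H^0(X',\Omega^1_{X'/K}).
\]
The $\Z_p$-modules $T,T'$ are free of rank $2d$. The spaces $H,H'$ have dimension $d$, and we also regard them as vector groups over $K$. The space $H^1(X,\cO_X)=\operatorname{Lie}X'$ is the dual of $H'$ \cite[\S13]{Mum70}. A \emph{variety} is a separated $K$-scheme of finite type.

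\section{Faltings Extension}\label{sec:faltings}

This section only sets up the sequence \eqref{eq:faltings}, which is due to He \cite[4.4]{He21} and builds on computations of Hyodo \cite[\S4]{Hyo86}. We give a direct construction in order to be independent of \cite{He21}.

\subsection{}\label{ssec:fields}
By Cohen's structure theorem, $K$ is finite over a complete subfield $K_0$ with uniformizer $p$ and the same residue field $k$. Choose $(u_i)_{i\in I}$ in $\cO_{K_0}$ lifting a $p$-basis of $k$, and compatible $p^n$-th roots $w_{i,n}$ of $u_i$. They generate over $K_0$ a henselian discretely valued field $K_\infty$ with uniformizer $p$ and perfect residue field. Fontaine's theorem \cite[Th\'eor\`eme 1$'$]{Fon82} says that, the residue field being perfect, $(\zeta_n)_n\mapsto(\dlog\zeta_n)_n$ induces an isomorphism
\begin{equation}\label{eq:fontaine}
C(1)\stackrel{\sim}{\longrightarrow}T_p(\Omega^1_{\cO/\cO_{K_\infty}})[1/p].
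\end{equation}
(It is stated for complete fields. Completing $K_\infty$ changes neither its finite extensions $L$ nor the modules of finite length $\Omega^1_{\cO_L/\cO_{K_\infty}}$.)

\begin{lem}\label{lem:diff}
Let $F$ be one of $K_0$, $K$, $K_\infty$. Then the sequence
\[
0\longrightarrow\cO\otimes_{\cO_F}\Omega^1_{\cO_F/\Z_p}\longrightarrow\Omega^1_{\cO/\Z_p}\longrightarrow\Omega^1_{\cO/\cO_F}\longrightarrow0
\]
is exact. If $F$ is $K_0$ or $K_\infty$, then $\Omega^1_{\cO_F/\Z_p}$ is torsion-free.
\end{lem}

\begin{proof}
For $L/F$ finite, write $\cO_L=\cO_F[Z_1,\dots,Z_m]/J$. Both $\cO_L$ and the polynomial ring are regular, so $J/J^2$ is a free $\cO_L$-module. The map $J/J^2\to\bigoplus_j\cO_L\df Z_j$ is injective after inverting $p$, since $L/F$ is separable, and hence is injective. So the image of $J/J^2$ in $(\cO_L\otimes\Omega^1_{\cO_F/\Z_p})\oplus\bigoplus_j\cO_L\df Z_j$ meets the first summand trivially. That summand therefore injects into the quotient $\Omega^1_{\cO_L/\Z_p}$. A colimit over $L$ gives the first claim.

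For the second, write $\cO_F=D/J$ with $D$ a polynomial $\Z_p$-algebra. Then $\Omega^1_{\cO_F/\Z_p}$ is the cokernel of a map $u$ from $J/J^2$ to the free module $\cO_F\otimes_D\Omega^1_{D/\Z_p}$. As $\cO_F$ is flat over $\Z_p$, the reduction of $u$ modulo $p$ is the conormal map of $D/p\to\cO_F/p$. It is injective because the field $\cO_F/p$ is formally smooth over $\mathbb{F}_p$. Thus $pf=u(a)$ implies $a=pa'$ for some $a'$, and then $f=u(a')$.
\end{proof}

\subsection{}
Put $A=\cO\otimes_{\cO_K}\Omega^1_{\cO_K/\Z_p}$ and $B=\Omega^1_{\cO/\Z_p}$, so that $A\subseteq B$, $B/A=\Omega$ and $U=A^\wedge[1/p]$. Given $v=(v_n)_n\in T_p(\Omega)$, lift each $v_n$ to $b_n\in B$. Then $p^nb_n$ lies in $A$ and is well defined modulo $p^nA$, and we set
\[
\nu(v)=(p^nb_n\bmod p^nA)_n\in A^\wedge .
\]
This map is $\cO_C$-linear and $G$-equivariant. Inverting $p$ gives $\nu:V\to U$.

\begin{prop}\label{prop:faltings}
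The sequence \eqref{eq:faltings} is exact.
\end{prop}

\begin{proof}
By \ref{lem:diff}, $A_0=\cO\otimes\Omega^1_{\cO_{K_0}/\Z_p}$ is a torsion-free submodule of $A$. The quotient $\cO\otimes\Omega^1_{\cO_K/\cO_{K_0}}$ is killed by some $p^c$, so $p^c$ kills the torsion of $A$. Next, $\Omega^1_{\cO_{K_\infty}/\Z_p}$ is torsion-free, and it vanishes modulo $p$ because $\cO_{K_\infty}/p$ is perfect. Hence \ref{lem:diff} gives $B[p^n]=\Omega^1_{\cO/\cO_{K_\infty}}[p^n]$, and \eqref{eq:fontaine} identifies $\iota$ with $T_p(B)[1/p]\to V$. It remains to examine the complex $T_p(B)\to T_p(\Omega)\to A^\wedge$.

The first map has kernel $T_p(A)=0$. If $\nu(v)=0$, we can choose the lifts with $p^nb_n=0$. Then $pb_{n+1}-b_n$ is a torsion element of $A$, so $(p^cb_n)_n$ lies in $T_p(B)$ and lifts $p^cv$. Finally, $B$ is $p$-divisible, as every element of $\cO$ is a $p$-th power. So any $a\in A$ is the initial term of an element of $V_p(B)$, whose image $v(a)\in T_p(\Omega)$ satisfies $\nu(v(a))=a$. A general element $\sum_jp^ja_j$ of $A^\wedge$ is then the image of $\sum_jp^jv(a_j)$.
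\end{proof}

\subsection{}\label{ssec:hyodo}
The torsion-free module $\Omega^1_{\cO_{K_0}/\Z_p}$ has basis $(\dlog u_i)_i$ modulo $p$, hence modulo every $p^n$. So each element of $U=A_0^\wedge[1/p]$ is uniquely a sum $\sum_ic_i\dlog u_i$ with $c_i\in C$ tending to $0$. It lifts to $\sum_ic_i(\dlog w_{i,n})_n\in V$, which shows that our $\nu$ is the map of \cite{He21}. It is invariant if and only if all $c_i$ lie in $C^G=K$ \cite{Ax70}, and in that case $\delta$ sends it to the class of the cocycle
\begin{equation}\label{eq:kummer}
\sigma\longmapsto\sum\nolimits_ic_i\otimes(\sigma(w_{i,n})/w_{i,n})_n\in C(1).
\end{equation}
Hyodo's computation of $H^1(G,C(1))$ \cite[Theorem 1 and Remark 3]{Hyo86}, written in these coordinates, states that \eqref{eq:kummer} gives a bijection from the families $(c_i)$ in $K$ tending to $0$ onto $H^1(G,C(1))$. Thus $\delta$ is bijective.

\section{Bounded Families and Fontaine's Map}\label{sec:bounded}

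\subsection{}\label{ssec:bounded}
For a set $S$, put
\[
R_S=(\cO^S)[1/p],\qquad M_S=(\Omega^S)[1/p].
\]
Thus $R_S$ is the $K$-algebra of bounded functions $S\to\Kb$, and termwise differentiation is a $K$-derivation $R_S\to M_S$. Note that $V\subseteq M_\N$.

Let $Y$ be a variety. An element of $R_S$ vanishing at every $s\in S$ is zero. Hence $Y(R_S)\to Y(\Kb)^S$ is injective, and an $R_S$-point whose values lie in a closed subscheme factors through it. We call a family $y=(y_s)_{s\in S}$ in $Y(\Kb)$ \emph{bounded} if it comes from $Y(R_S)$. A subset of $Y(\Kb)$ is bounded if it is so as a family indexed by itself. Boundedness is preserved by reindexing, by morphisms of varieties, by fibre products and by $G$. In a vector group it has its usual meaning, and in $\Gm$ it means that $v_p$ is bounded on both sides.

If $y$ is bounded and $\omega\in H^0(Y,\Omega^1_{Y/K})$, we denote by $y^*\omega\in M_S$ the image of the pullback of $\omega$ under $\Omega^1_{R_S/K}\to M_S$. This is compatible with reindexing, with morphisms of varieties and with $G$.

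\begin{lem}\label{lem:lift}
In a projective variety every family is bounded. If a morphism of varieties $Y'\to Y$ has sections Zariski-locally on $Y$, then every bounded family in $Y$ lifts to a bounded family in $Y'$.
\end{lem}

\begin{proof}
A finite partition of $S$ decomposes $R_S$ as a product, so we may treat its parts separately. For a family in projective space, partition $S$ according to a homogeneous coordinate of largest absolute value. On each part the corresponding affine coordinates lie in $\cO$. This proves the first claim.

Let $y\in Y(R_S)$. There are $f_1,\dots,f_m\in R_S$ generating the unit ideal such that $y$ lifts over each $R_S[1/f_i]$. A relation $\sum g_if_i=1$ shows that $\max_i|f_i(s)|\geq\epsilon$ for some $\epsilon>0$ and all $s$. Partition $S$ into sets $S_i$ with $|f_i|\geq\epsilon$ on $S_i$. Then $f_i$ is invertible in $R_{S_i}$, so $y$ lifts over $R_{S_i}$.
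\end{proof}

Let $Y$ be a variety which is a commutative group scheme over a variety $Z$. We call $\omega\in H^0(Y,\Omega^1_{Y/K})$ \emph{additive} if its pullback by the addition $Y\times_ZY\to Y$ is $\pr_1^*\omega+\pr_2^*\omega$. On a commutative algebraic group over a field, invariant forms are additive.

\begin{lem}\label{lem:additive}
Let $\omega$ be additive and let $S\subseteq Y(\Kb)$ be bounded. There are $r\geq0$ and $\ell:S\to\Omega$ such that $y^*\omega=p^{-r}(\ell(y_i))_i$ for every family $y=(y_i)_i$ in $S$, and $\ell(a+b)=\ell(a)+\ell(b)$ whenever $a,b\in S$ have a sum which lies in $S$.
\end{lem}

\begin{proof}
Write the pullback of $\omega$ along the family $S$ as $p^{-r}\ell$ with $\ell\in\Omega^S$. The first property follows by reindexing. The pairs $(a,b)$ in question form a bounded subset $S'$ of $(Y\times_ZY)(\Kb)$. By additivity, the function $\ell(a+b)-\ell(a)-\ell(b)$ is zero in $M_{S'}$, so a single power $p^m$ kills it. Replace $(r,\ell)$ by $(r+m,p^m\ell)$.
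\end{proof}

\subsection{}\label{ssec:fontaine}
For $\omega\in H$ and $x=(x_n)_n\in T$, we define
\[
\int_x\omega=x^*\omega\in M_\N .
\]
By \ref{lem:lift} we may take $S=X(\Kb)$ in \ref{lem:additive}, and then $\ell$ is a homomorphism. Hence $\int_x\omega$ lies in $V$ and is $\Z_p$-linear in $x$. It is $K$-linear in $\omega$ and $G$-equivariant by \ref{ssec:bounded}. This defines \eqref{eq:rho}, and likewise $\int_y\eta$ for $y\in T'$ and $\eta\in H'$.

This is the map of \cite{Fon82} and \cite{He21}. Indeed, suppose that $\omega$ extends to a proper model of $X$, and fix a finite affine cover of the model. Each $x_n$ extends to an $\cO$-point lying in one member of the cover, so $x$ extends to an $\cO^\N$-point. Thus $\int_x\omega$ is the sequence of pullbacks $(x_n^*\omega)_n$ computed on the model, which is the definition given there.

\section{Review of the Poincar\'e Biextension}\label{sec:poincare}

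Everything in this section is classical algebraic geometry over $K$; the valuation plays no role.

\subsection{}\label{ssec:biext}
Let $P\to X\times X'$ be the $\Gm$-torsor of the rigidified Poincar\'e bundle. It is a biextension \cite[VII]{SGA7}, which means the following. There is a commutative group law $+_1$ on $P$ over $X'$, whose fibre $P^y$ at $y$ is an extension of $X$ by $\Gm$. There is a commutative group law $+_2$ on $P$ over $X$, whose fibre $P_x$ at $x$ is an extension of $X'$ by $\Gm$. Each law is a homomorphism for the other. We write $\varepsilon_1(y)$, $\varepsilon_2(x)$ for the neutral elements and $[N]_1$, $[N]_2$ for multiplication by $N$. The map $(t,y)\mapsto t\varepsilon_1(y)$ identifies the group $P_0$ with $\Gm\times X'$, and symmetrically $P^0=\Gm\times X$.

If $x\in X(\Kb)$ and $y\in X'(\Kb)$ are killed by $N$, and $z\in P(\Kb)$ lies over $(x,y)$, their Weil pairing is
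\begin{equation}\label{eq:weil}
e_N(x,y)=t_1/t_2\in\mu_N(\Kb),\qquad\text{where}\quad[N]_1z=t_1\varepsilon_1(y),\quad[N]_2z=t_2\varepsilon_2(x)
\end{equation}
(\cite[VIII \S2]{SGA7}, \cite[10.2.5]{Del74}; this formula fixes our sign convention). The $e_{p^n}$ form a perfect $G$-equivariant pairing $e:T\times T'\to\Z_p(1)$ \cite[\S20]{Mum70}.

\subsection{}\label{ssec:natural}
Let $X^\natural\to X$ be the scheme whose points above $x$ are the invariant $1$-forms $\xi$ on the group $P_x$ that restrict to $\dlog t$ on $\Gm$. It is a torsor under $H'$, so it has sections Zariski-locally. The homomorphism $+_1:P_{x_1}\times_{X'}P_{x_2}\to P_{x_1+x_2}$ is the quotient by the antidiagonal $\Gm$, on which $\pr_1^*\xi_1+\pr_2^*\xi_2$ vanishes. We may therefore define $\xi_1+\xi_2$ by
\begin{equation}\label{eq:baer}
(+_1)^*(\xi_1+\xi_2)=\pr_1^*\xi_1+\pr_2^*\xi_2 .
\end{equation}
This makes $X^\natural$ a commutative extension of $X$ by $H'$, where $\eta\in H'$ corresponds to the form $\dlog t+\eta$ on $P_0$. (It is the universal vector extension \cite[I]{MM74}, but we do not need this.) In the same way, the invariant forms $\xi'$ on the groups $P^y$ give an extension $X'^\natural$ of $X'$ by $H$.

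\subsection{}
Let $Q=P\times_{X\times X'}(X^\natural\times X'^\natural)$, with points $q=(z,\xi,\xi')$. Adding the components $z$ by $+_1$ and the components $\xi$ in $X^\natural$ gives a group law $+_1$ on $Q$ over $X'^\natural$. Symmetrically, there is a group law $+_2$ on $Q$ over $X^\natural$.

As $P$ is smooth over $X\times X'$, we have an exact sequence of vector bundles
\[
0\longrightarrow\Omega^1_{P/K}\longrightarrow\Omega^1_{P/X}\oplus\Omega^1_{P/X'}\longrightarrow\Omega^1_{P/X\times X'}\longrightarrow0,
\]
whose last map is the difference of the restrictions. After pullback to $Q$, the tautological pair $(\xi,\xi')$ is a section of the middle term with image $\dlog t-\dlog t=0$. It therefore defines a form $\theta\in H^0(Q,\Omega^1_{Q/K})$. Its value at a point $q=(z,\xi,\xi')$ above $(x,y)$ is the pullback of the unique cotangent vector $\theta_q$ of $P$ at $z$ that restricts to $\xi$ on $P_x$ and to $\xi'$ on $P^y$.

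\begin{lem}\label{lem:theta}
The form $\theta$ is additive for $+_1$. On the fibre of $Q$ above $0\in X$, write $z=t\varepsilon_1(y)$ and $\xi=\sum_ka_k\eta_k\in H'$, where $(\eta_k)$ is a basis of $H'$. Then the restriction of $\theta$ to this fibre is
\begin{equation}\label{eq:axis}
\dlog t+\sum\nolimits_ka_k\,y^*\eta_k .
\end{equation}
The symmetric statements hold for $+_2$ and the fibre above $0\in X'$.
\end{lem}

\begin{proof}
Since $Q\times_{X'^\natural}Q$ is smooth, additivity can be checked at its $\Kb$-points. Let $q_i=(z_i,\xi_i,\xi')$ lie above $(x_i,y)$ for $i=1,2$. It suffices to show that $(+_1)^*\theta_{q_1+_1q_2}=\pr_1^*\theta_{q_1}+\pr_2^*\theta_{q_2}$ on the tangent space of $P\times_{X'}P$ at $(z_1,z_2)$. As $P\times_{X'}P$ is smooth over $(X\times X)\times X'$, this space is spanned by the tangent spaces of the two fibres $P_{x_1}\times_{X'}P_{x_2}$ and $P^y\times P^y$. On the first, the equality is \eqref{eq:baer}. On the second, it is the additivity of the invariant form $\xi'$.

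The fibre above $0\in X$ maps to $P_0$, and $\theta_q$ restricts on $P_0$ to $\dlog t+\sum_ka_k\eta_k$. This is \eqref{eq:axis}.
\end{proof}

\section{Riemann Relation}\label{sec:riemann}

\begin{lem}\label{lem:multiples}\mbox{}
\begin{enumerate}[\rm (i)]
\item Every bounded subset of $X^\natural(\Kb)$ lies in a bounded subgroup which maps onto $X(\Kb)$. The same holds for $X'^\natural$.
\item The points of $P(\Kb)$ of finite order for $+_1$ form a bounded set. The same holds for $+_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \ref{lem:lift} there is a bounded set-theoretic section $s:X(\Kb)\to X^\natural(\Kb)$. The elements $s(a)+s(b)-s(a+b)$ form a bounded family in $H'\otimes_K\Kb$. So do the elements $\xi-s(\bar\xi)$, where $\xi$ runs through the given subset and $\bar\xi$ is its image in $X$. Choose a finitely generated $\cO$-submodule $\Lambda$ containing both families. Then $s$ is a homomorphism modulo $\Lambda$, and $s(X(\Kb))+\Lambda$ is the required subgroup.

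(ii) We use the usual argument bounding the height of torsion points. By \ref{lem:lift} there is a bounded section $s:(X\times X')(\Kb)\to P(\Kb)$. Define $h$ on $P(\Kb)$ by $h(t\,s(x,y))=v_p(t)$. A set on which $h$ is bounded is bounded. The ratios $[2]_1s(x,y)/s(2x,y)$ form a bounded family in $\Gm$, so there is a real number $c$ with $-c\leq h([2]_1z)-2h(z)\leq c$ for all $z$. If $z$ has finite order, let $m$ be the maximum of $\pm h$ on its multiples. Then $2m\leq m+c$, so $-c\leq h(z)\leq c$.
\end{proof}

\subsection{}\label{ssec:alpha}
Let $x=(x_n)_n\in T$, and lift it to a bounded sequence $(\xi_n)_n$ in $X^\natural(\Kb)$. Take a bounded subgroup $\Gamma$ containing all $\xi_n$, and let $\Lambda=\Gamma\cap(H'\otimes_K\Kb)$. Then $p^n\xi_n$ and $p\xi_{n+1}-\xi_n$ lie in the bounded group $\Lambda$. Hence the limit
\begin{equation}\label{eq:alpha}
\alpha(x)=\lim_np^n\xi_n\in H'\otimes_KC\qquad\text{exists, and}\qquad\alpha(x)-p^n\xi_n\in p^n\overline\Lambda,
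\end{equation}
where $\overline\Lambda$ is the closure of $\Lambda$. Two bounded lifts differ by a bounded sequence in $H'\otimes_K\Kb$, so they give the same limit. It follows that $\alpha$ is additive and $G$-equivariant. One group $\Gamma$ mapping onto $X(\Kb)$ serves for all $x$, so $\alpha$ has bounded image. It is therefore continuous and $\Z_p$-linear. We define $\alpha':T'\to H\otimes_KC$ in the same way from $X'^\natural$.

\begin{thm}\label{thm:riemann}
For all $x\in T$ and $y\in T'$, we have in $V$
\[
\iota(e(x,y))+\int_y\alpha(x)=\int_x\alpha'(y).
\]
\end{thm}

\begin{proof}
Choose bounded lifts $(\xi_n)_n$ of $x$ to $X^\natural$ and $(\xi'_n)_n$ of $y$ to $X'^\natural$. Choose $z_n\in P(\Kb)$ above $(x_n,y_n)$. After multiplying $z_n$ by an element of $\Kb^\times$, we have by \eqref{eq:weil}
\[
[p^n]_2z_n=\varepsilon_2(x_n),\qquad[p^n]_1z_n=\zeta_n\varepsilon_1(y_n),\qquad\text{where }(\zeta_n)_n=e(x,y).
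\]
In particular $z_n$ has finite order for both laws. Put $q_n=(z_n,\xi_n,\xi'_n)\in Q(\Kb)$. For $i=1,2$, the set of all multiples $[j]_iq_n$, with $j\geq1$ and $n\geq0$, is bounded by \ref{lem:multiples}. As $\theta$ is additive for both laws, \ref{lem:additive} gives
\begin{equation}\label{eq:twoways}
([p^n]_1q_n)_n^*\,\theta=(p^n)_n\cdot(q_n)_n^*\,\theta=([p^n]_2q_n)_n^*\,\theta\qquad\text{in }M_\N .
\end{equation}

The points $[p^n]_1q_n=(\zeta_n\varepsilon_1(y_n),p^n\xi_n,\xi'_n)$ lie above $0\in X$. Write $p^n\xi_n=\sum_ka_{k,n}\eta_k$ and $\alpha(x)=\sum_ka_k\eta_k$. By \eqref{eq:axis}, the left side of \eqref{eq:twoways} is
\[
(\dlog\zeta_n)_n+\sum\nolimits_k(a_{k,n})_n\cdot\int_y\eta_k .
\]
By \eqref{eq:alpha} there is an $r$ such that $p^ra_k\in\cO_C$ and $p^ra_{k,n}\equiv p^ra_k$ modulo $p^n\cO_C$ for all $n$. By the definition of the action of $\cO_C$ on $T_p(\Omega)$, the element $(a_{k,n})_n$ of $R_\N$ thus acts on $V\subseteq M_\N$ as the scalar $a_k$. So the left side of \eqref{eq:twoways} is $\iota(e(x,y))+\int_y\alpha(x)$.

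The same computation for the points $[p^n]_2q_n=(\varepsilon_2(x_n),\xi_n,p^n\xi'_n)$, where now $t=1$, shows that the right side is $\int_x\alpha'(y)$.
\end{proof}

\section{Hodge-Tate Filtration}\label{sec:HT}

\subsection{}
We define the maps of \eqref{eq:HT}. Write $L=H^1(X,\cO_X)$, the dual of $H'$, and $W=\Hom_{\Z_p}(T,C(1))$. For a $C$-vector space $N$, let
\[
\psi_N:L\otimes_KN\longrightarrow\Hom_{\Z_p}(T,N),\qquad\psi_N(l\otimes v)(x)=\langle l,\alpha(x)\rangle\,v,
\]
and put $\psi=\psi_{C(1)}$. Since $\psi_N=\psi_C\otimes_C\id_N$, these maps are functorial in $N$, and they are all injective as soon as $\psi$ is.

The Weil pairing identifies $W$ with $T'\otimes_{\Z_p}C$. So there are $C$-linear maps $\phi:W\to H\otimes_KC$ and $\tau:W\to L\otimes_KV=\Hom_K(H',V)$ such that, for $y\in T'$,
\[
\phi(e(-,y))=\alpha'(y),\qquad\tau(e(-,y))=\Bigl(\eta\mapsto\int_y\eta\Bigr).
\]
The maps $\phi$, $\psi$, $\psi_V$ and $\psi_U$ involve no choice and are $G$-equivariant. We have
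\begin{equation}\label{eq:key}
\rho(\phi(\lambda))=\iota\circ\lambda+\psi_V(\tau(\lambda))\qquad\text{in }\Hom_{\Z_p}(T,V),\quad\text{for all }\lambda\in W.
\end{equation}
Indeed, both sides are $C$-linear in $\lambda$, and for $\lambda=e(-,y)$ this is \ref{thm:riemann}.

\subsection{}
\emph{Proof of the exactness of \eqref{eq:HT} and of \ref{thm:main} {\rm (i)}.} The injection $\iota$ has $C$-linear retractions. Let $\pi$ denote any one of them, as well as the maps it induces. Consider
\[
W\xrightarrow{\ f=(\phi,\,-\pi\tau)\ }(H\otimes_KC)\oplus(L\otimes_KC(1))\xrightarrow{\ g=\pi\rho+\psi\ }W .
\]
Applying $\pi$ to \eqref{eq:key} gives $gf=\id$. Both spaces have dimension $2d$ over $C$, so $fg=\id$ as well. Hence $\psi$ is injective, $\phi\pi\rho=\id$ and $\phi\psi=0$. In particular $\phi$ is surjective, and \eqref{eq:HT} is exact by a count of dimensions. \qed

\subsection{}
\emph{Proof of \ref{thm:main} {\rm (ii)}.} Let $\omega\in H$. Choose $\lambda\in W$ with $\phi(\lambda)=\omega$, and put $b=\tau(\lambda)\in L\otimes_KV$ and $\kappa=(1\otimes\nu)(b)\in L\otimes_KU$. Then \eqref{eq:key} reads
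\begin{equation}\label{eq:omega}
\rho(\omega)=\iota\circ\lambda+\psi_V(b).
\end{equation}
Applying $\nu$ gives $\nu\circ\rho(\omega)=\psi_U(\kappa)$. As $\rho(\omega)$ is $G$-invariant and $\psi_U$ is injective, $\kappa$ lies in $L\otimes_KU^G$. So $\sigma b-b=(1\otimes\iota)(c_\sigma)$ for $\sigma\in G$, where $(c_\sigma)$ is a cocycle representing $(1\otimes\delta)(\kappa)$. Applying $\sigma-1$ to \eqref{eq:omega} gives $\sigma\lambda-\lambda=-\psi(c_\sigma)$. We have shown that
\begin{equation}\label{eq:class}
\nu\circ\rho(\omega)=\psi_U(\kappa)\qquad\text{and}\qquad\delta'(\omega)=-(1\otimes\delta)(\kappa)
\end{equation}
under the identification $H^1(G,L\otimes_KC(1))=L\otimes_KH^1(G,C(1))$. The right-hand arrow of \eqref{eq:square} is $\psi_U\circ(1\otimes\delta^{-1})$, so it sends $\delta'(\omega)$ to $-\nu\circ\rho(\omega)$. \qed

\subsection{}
\emph{Proof of \ref{cor:main}.} The sequence \eqref{eq:HT} splits equivariantly if and only if $W^G\to H$ is onto, that is, $\delta'=0$. The right-hand arrow of \eqref{eq:square} is injective, so this is equivalent to $\nu\circ\rho=0$. Two splittings differ by a $K$-linear map $H\to L\otimes_KC(1)^G$, and $C(r)^G=0$ for $r\neq0$ \cite[Theorem 1]{Hyo86}. \qed

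\begin{rem}
Our sequence is the one constructed in \cite{He21}. Twisting \eqref{eq:HT} by $-1$ and taking invariants shows that $\ker\phi=\Hom_{\Z_p[G]}(T,C)\otimes_KC(1)$, which is the kernel used there, and $\phi$ is determined by its kernel and (i). In both constructions, $\psi$ is obtained from the map $\phi$ of $X'$ by Weil duality, so the two agree up to the sign convention for that duality.
\end{rem}

\end{document}
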